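\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Ot}{\tilde{O}}

\title{Computing the diameter and all eccentricities\\ deterministically in distance product time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\Ot(Mn^\w)$ time algorithm for the diameter, the radius, and the eccentricities of {\em all} vertices of an $n$-vertex directed graph with integer weights in $\{-M,\ldots,M\}$. Here $\w\le 9/4$ is the matrix multiplication exponent. In the same time we report all pairs $(u,v)$ at distance at most $a_u+b_v$, for arbitrary given integers $a_u$ and $b_v$. For a single threshold common to all pairs, Yuster obtained $\Ot(M^{\w/(\w+1)}n^{(\w^2+3)/(\w+1)})$ and Cygan, Gabow and Sankowski obtained $\Ot(Mn^\w)$, both with randomization.

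Our algorithms are black-box reductions. They cost $O(\log n)$ times as much as one distance product of $n\times n$ matrices with entries bounded by $M$. In particular, for bounded weights the threshold problem has the complexity of Boolean matrix multiplication, up to one logarithmic factor.

We also show that for the diameter it suffices to bound the {\em positive} weights. If these are bounded and the negative weights are arbitrary integers, a randomized algorithm finds the diameter in $\Ot(n^{2.5})$ time.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\delta(u,v)$ be the distance from $u$ to $v$ in a weighted directed graph. The {\em eccentricity} of $u$ is $\max_v\delta(u,v)$. The largest eccentricity is the {\em diameter} and the smallest is the {\em radius}. All of these can be read off a solution to the All-Pairs Shortest Paths problem (APSP), and we ask how much of the cost of APSP can be avoided.

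For polynomially bounded integer weights, Alman and Vassilevska Williams \cite{AV26} recently gave the first truly subcubic APSP algorithm. Saha and Ye \cite{SY26} improved its running time to $O(n^{2.9964})$. Much faster algorithms exist for small weights. In undirected graphs with weights in $\{1,\ldots,M\}$, Shoshan and Zwick \cite{SZ99} solve APSP in $\Ot(Mn^\w)$ time,\footnote{The notation $\Ot$ hides a factor $n^{o(1)}$.} and it is now known that $\w\le 9/4$ \cite{OA26}. Directed graphs appear to be harder. Even for bounded weights, the algorithm of Zwick \cite{Zw02} takes $\Ot(n^{2.5})$ time, and the new techniques lower this exponent to $2.4999$ \cite{AV26,Uz26}.

Yuster \cite{Yu10} bypassed APSP by studying {\em Threshold APSP}: given an integer $d$, list the pairs with $\delta(u,v)\le d$. A binary search over $d$ then finds the diameter. For directed graphs with weights in $\{-M,\ldots,M\}$, his main theorem gives a randomized algorithm with running time $\Ot(M^{\w/(\w+1)}n^{(\w^2+3)/(\w+1)})$. For positive weights he gave a deterministic $\Ot(Mn^\w)$ time algorithm.

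Cygan, Gabow and Sankowski \cite{CGS15} reached $\Ot(Mn^\w)$ with negative weights allowed, for Threshold APSP and hence for the diameter and the radius. Their algorithm is Monte Carlo, as it evaluates derivatives of a symbolic determinant at a random point. They also mention a folklore algorithm with this running time that uses random sampling. Their binary search tests all rows of the distance matrix against one threshold, so it finds the largest or the smallest eccentricity but not all $n$ of them.

We remove the randomness, let the threshold vary with both endpoints, and use matrix multiplication only through a black box. Let $T(n,M)$ be the time for one distance product of $n\times n$ matrices whose finite entries lie in $\{-M,\ldots,M\}$. One can take $T(n,M)=\Ot(Mn^\w)$; see Section \ref{s:prelim}. Our first two theorems permit negative cycles, so distances may equal $-\infty$.

\begin{theorem}\label{t:main}
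Suppose we are given a directed graph on $n$ vertices with integer weights in $\{-M,\ldots,M\}$, and integers $a_v,b_v$ for each vertex $v$. In deterministic time $O(T(n,M)\log n)=\Ot(Mn^\w)$ we can list all ordered pairs with $\delta(u,v)\le a_u+b_v$. We can also list, with their exact distances, all pairs with $-M<\delta(u,v)-a_u-b_v\le M$.
\end{theorem}

Threshold APSP is the case $a_u=d$, $b_v=0$. The bound of \cite{Yu10} is a weighted geometric mean of $Mn^\w$ and $n^3$, so ours is polynomially smaller wherever that bound is truly subcubic. For bounded weights and $\w=9/4$ our exponent is $2.25$, compared with $2.481$ for \cite{Yu10} and $2.4999$ for deterministic APSP.

Theorem \ref{t:main} is optimal up to the factor $\log n$. Indeed, a constant number of calls on a three-layer graph with $3n$ vertices compute any distance product with entries bounded by $M$. For bounded $M$ the same is true of plain Threshold APSP: it computes a Boolean matrix product, and a distance product with bounded entries reduces to $O(1)$ Boolean products.

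The idea of the proof is to look at the distance matrix only through {\em windows} of width $2M$. Two windows whose centers have the same sign can be multiplied to give the window at the sum of the centers. For positive weights this kind of doubling is used in \cite{SZ99,Yu10}. With negative weights the difficulty is the window around zero, since a path of weight zero may climb and descend by $\Omega(nM)$, and may oscillate at every smaller scale. We compute this window by doubling the permitted {\em amplitude} of a path, rather than its weight or its number of edges.

Our recurrence is a min-plus analogue of the logarithmic reduction of Latouche and Ramaswami \cite{LR93} for quasi-birth-death processes. Related deterministic $\Ot(n^\w)$ time algorithms are known for exact paths and Dyck reachability with weights $\pm1$ \cite{Br18,MP21}; simulating larger weights by unit steps would cost $\Ot((Mn)^\w)$. Another possible route to determinism is the construction of bridging sets announced in \cite[Section 8]{YZ05} (see also \cite[Section 5.1]{AV26}). We need neither bridging sets nor witnesses.

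Since each row can have its own window, we can run $n$ searches for the price of one.

\begin{theorem}\label{t:ecc}
All eccentricities of a directed graph on $n$ vertices with integer weights in $\{-M,\ldots,M\}$, and hence its diameter and radius, can be computed in deterministic time $O(T(n,M)\log n)=\Ot(Mn^\w)$. More generally, in this time we can answer any $n$ queries $(u,S,k)$, each asking for the $k$-th smallest of the distances from a vertex $u$ to the vertices of a set $S$.
\end{theorem}

We are not aware of a previously stated bound for all eccentricities in this setting, even a randomized one, that is below the cost of APSP.

Our last result drops the lower bound on the weights. For $0\le t\le 3-\w$ let $\mu=\mu(t)$ solve $\w(1,\mu,1)=1+2\mu-t$, where $\w(1,\mu,1)$ is the rectangular matrix multiplication exponent.

\begin{theorem}\label{t:onesided}
Let $G$ be a directed graph on $n$ vertices without negative cycles, whose weights are arbitrary integers not exceeding $M=O(n^t)$. With high probability, the diameter of $G$ can be computed in $\Ot(n^{2+\mu(t)})$ time, where $\mu(t)\le(t+\sqrt{1+t^2})/2$. For bounded $M$ the time is $\Ot(n^{2.5})$.
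\end{theorem}

For weights in $\{-n,\ldots,1\}$, for example, the bounds of \cite{Yu10,CGS15} are at least cubic. APSP in such graphs, even strongly connected ones, contains the distance product with entries in $\{-n,\ldots,0\}$: take the three-layer graph, and lead the last layer back to the first through a shared path of $4n$ unit edges.

Section \ref{s:prelim} fixes notation and states the results we quote. Section \ref{s:windows} introduces windows and computes the one centered at zero. The three theorems are proved in Sections \ref{s:main}, \ref{s:ecc} and \ref{s:onesided}, and Section \ref{s:concl} discusses what remains open.

\section{Preliminaries}\label{s:prelim}

Throughout, $G=(V,E)$ has $n\ge2$ vertices, $M$ is a positive integer, and arithmetic on weights and thresholds takes unit time. The distance $\delta(u,v)\in\mathbb Z\cup\{\pm\infty\}$ is the infimum of the weights of the walks from $u$ to $v$. A finite distance is attained by a simple path. Until Section \ref{s:onesided} the weights lie in $\{-M,\ldots,M\}$, so finite distances have absolute value at most $(n-1)M$. Let $W$ be the weight matrix, with $+\infty$ for non-edges and with each diagonal entry replaced by its minimum with $0$.

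\begin{definition}[Distance product]
For matrices over $\mathbb Z\cup\{+\infty\}$ put $(A\star B)[u,v]=\min_k\,(A[u,k]+B[k,v])$. We let $T(n,M)\ge n^2$ bound the time of a deterministic algorithm for this product on $n\times n$ matrices with finite entries in $\{-M,\ldots,M\}$. As usual, $T(n,M)/n^2$ is assumed nondecreasing in $n$.
\end{definition}

Let $\w(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. It is symmetric in its arguments, and $\w=\w(1,1,1)$.

\begin{lemma}[Alon, Galil and Margalit \cite{AGM97}]\label{l:agm}
Let $K\le n^{O(1)}$. A distance product of an $n^a\times n^b$ matrix and an $n^b\times n^c$ matrix, with finite entries in $\{-K,\ldots,K\}$, takes deterministic time $\Ot(Kn^{\w(a,b,c)})$.
\end{lemma}

Together with the naive algorithm for $M>n$, this gives $T(n,M)=\Ot(Mn^\w)$. Every product in Sections \ref{s:windows}--\ref{s:ecc} is of the following kind.

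\begin{lemma}\label{l:shift}
Let $A$ and $B$ have at most $n$ rows and columns. Suppose that the finite entries in each row of $A$, and in each column of $B$, lie in an interval of length $O(M)$, which may depend on the row or column. Then $A\star B$ can be computed in $O(T(n,M))$ time.
\end{lemma}
\begin{proof}
Subtract a constant from each row of $A$ and each column of $B$ so that all finite entries are $O(M)$ in absolute value. These constants are added back at the end. Each matrix is now the entrywise minimum of $O(1)$ matrices whose finite entries lie in one interval of length $2M$. Shift these pieces, multiply them in pairs, shift back, and take the minimum.
\end{proof}

The next three results are needed only for Theorem \ref{t:onesided}.

\begin{theorem}[Goldberg \cite{Go95}]\label{t:goldberg}
In a directed graph with $m$ edges, integer weights at least $-K$ (where $K\ge2$) and no negative cycles, the distances from one source can be computed in $O(m\sqrt n\log K)$ time.
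\end{theorem}

\begin{theorem}[Zwick \cite{Zw02}]\label{t:approx}
Fix $\epsilon>0$. In a directed graph with polynomially bounded nonnegative integer weights, one can compute for all pairs an estimate between $\delta(u,v)$ and $(1+\epsilon)\delta(u,v)$ in total time $\Ot(n^\w)$.
\end{theorem}

\begin{theorem}[Uzna\'nski \cite{Uz26}]\label{t:rect}
$\w(1,k,1)\le 1+k+\frac1{4k}$ for every $k\ge 1/2$.
\end{theorem}

\section{Distance windows}\label{s:windows}

\begin{definition}[Window]
For an integer $x$ and $z\in\mathbb Z\cup\{\pm\infty\}$, let $[z]_x$ be the least integer $d$ with $|d-x|\le M$ and $z\le d$, or $+\infty$ if there is none. The operation acts on matrices entrywise. The {\em window with center $x$} is the matrix $\Delta_x$ given by $\Delta_x[u,v]=[\delta(u,v)]_x$.
\end{definition}

Thus distances above $x+M$ are discarded, and distances below $x-M$ are raised to $x-M$.

Call a matrix $X$ {\em valid} if $X[u,v]\ge\delta(u,v)$ for all its entries. The matrix $W$ is valid, and validity is preserved by distance products, entrywise minima, and the operations $[\cdot]_x$. The definition gives the following criterion.

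\begin{lemma}\label{l:criterion}
Let $X$ be valid, and suppose that $X[u,v]\le d$ whenever $\delta(u,v)\le d$ and $|d-x|\le M$. Then $[X]_x=\Delta_x$.
\end{lemma}

To check the hypothesis we use walks that are allowed to overpay for their edges. Consider a sequence of {\em terms} $(v_0,h_0),\ldots,(v_\ell,h_\ell)$, $\ell\ge0$, each consisting of a vertex and an integer {\em height}. Its {\em rise} is $h_\ell-h_0$. It is a {\em trace} if
\[
W[v_{i-1},v_i]\le h_i-h_{i-1}\le M\qquad(1\le i\le\ell).
\]
Consecutive heights of a trace differ by at most $M$, and its rise is at least $\delta(v_0,v_\ell)$.

\begin{lemma}\label{l:trace}
If $d$ is an integer and $\delta(u,v)\le d$, then there is a trace from $(u,0)$ to $(v,d)$ whose heights have absolute value at most $|d|+3nM$.
\end{lemma}
\begin{proof}
It is enough to reach $v$ at height at most $d$. Since $W[v,v]\le0$, we can then stay at $v$ and raise the height in unit steps. If $\delta(u,v)$ is finite, follow a simple shortest path, using its prefix weights as heights.

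If $\delta(u,v)=-\infty$, some vertex $c$ on a negative simple cycle is reachable from $u$ and can reach $v$. Follow a simple path to $c$, arriving at a height in $[-nM,nM]$. While the height at $c$ exceeds $d-nM$, go once around the cycle. Heights during these rounds lie in $[d-2nM,2nM]$. Finally follow a simple path to $v$, along which the height changes by at most $nM$.
\end{proof}

A matrix $X$ {\em covers} a sequence of terms if $X[v_0,v_\ell]$ is at most its rise. We use two rules repeatedly.
\begin{itemize}
\item If $X$ covers one sequence and $Y$ covers another that starts at the last term of the first, then $X\star Y$ covers their concatenation.
\item If $X$ covers a sequence whose rise is within $M$ of $x$, then $[X]_x$ covers it too.
\end{itemize}

Put $H=M+1$, and define the {\em level} of a term $(v,h)$ to be $\lfloor h/H\rfloor$. Along a trace the level changes by at most one per step. If a sequence ends $k$ levels above its start, its rise is within $M$ of $kH$. An {\em $X$-chain} is a sequence of terms, all on one level, in which $X$ covers every two consecutive terms. The next lemma adapts the classical recursion for transitive closure \cite{FM71,Mu71}.

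\begin{lemma}\label{l:closure}
Let $X$ be a valid matrix with finite entries in $\{-M,\ldots,M\}$. In $O(T(n,M))$ time we can compute a valid matrix $X^*$, with finite entries in the same range, that covers every $X$-chain.
\end{lemma}
\begin{proof}
We recurse on the set of vertices indexing $X$. Suppose first that it consists of one vertex $v$. If $X[v,v]\ge0$, every chain has nonnegative rise, and we take $X^*=0$. Otherwise $\delta(v,v)=-\infty$, and we take $X^*=-M$.

In general, split the vertices into halves $V_1,V_2$, and let $X_{ij}$ be the corresponding blocks. With two recursive calls compute
\[
P=X_{11}^*,\qquad N=[\min\{X_{22},\,X_{21}\star P\star X_{12}\}]_0,\qquad Q=N^*,
\]
and return
\[
X^*=\left[\begin{pmatrix}
\min\{P,\;P\star X_{12}\star Q\star X_{21}\star P\} & P\star X_{12}\star Q\\
Q\star X_{21}\star P & Q
\end{pmatrix}\right]_0 .
\]
This matrix is valid. A chain that avoids $V_2$ is covered by $P$. In any other chain, the part between two successive terms in $V_2$ is covered by $X_{22}$ or by $X_{21}\star P\star X_{12}$. Its rise is within $M$ of $0$, so $N$ covers it. The terms in $V_2$ therefore form an $N$-chain, which $Q$ covers. If the chain starts in $V_1$, the part up to its first term in $V_2$ is covered by $P\star X_{12}$. If it ends in $V_1$, the part from its last term in $V_2$ is covered by $X_{21}\star P$. The whole chain also has rise within $M$ of $0$, so $X^*$ covers it.

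At depth $i$ there are at most $2^i$ subproblems of size $O(n/2^i)$. By Lemma \ref{l:shift} each costs $O(T(n,M)/4^i)$ outside its recursive calls, so the total is $O(T(n,M))$.
\end{proof}

\begin{figure}[t]
\begin{center}
\fbox{\parbox{4.3in}{
\begin{tabbing}
{\tt algorithm} {\bf central-window}$(W)$\\[4pt]
$L\gets\lceil\log_2(3n+3)\rceil$\\[2pt]
$Z_0\gets W^*$ ; \ $U_0\gets[Z_0\star W]_H$ ; \ $D_0\gets[Z_0\star W]_{-H}$\\[2pt]
{\tt for} \= $j\gets0$ {\tt to} $L-1$\\[2pt]
\> $X_j\gets[\min\{Z_j,\;U_j\star D_j,\;D_j\star U_j\}]_0$\\[2pt]
\> $Z_{j+1}\gets X_j^*$\\[2pt]
\> $U_{j+1}\gets[Z_{j+1}\star U_j\star U_j]_{2^{j+1}H}$\\[2pt]
\> $D_{j+1}\gets[Z_{j+1}\star D_j\star D_j]_{-2^{j+1}H}$\\[2pt]
{\tt return} $Z_L$
\end{tabbing}}}
\end{center}
\caption{Computing the window $\Delta_0$.}\label{f:central}
\end{figure}

The algorithm for $\Delta_0$ is shown in Figure \ref{f:central}. To analyze it, call a trace
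\begin{itemize}
\item {\em $j$-flat} if it ends on its starting level, and all its terms are fewer than $2^j$ levels away from that level;
\item {\em $j$-rising} (respectively {\em $j$-falling}) if it ends exactly $2^j$ levels above (below) its starting level, and all its other terms are fewer than $2^j$ levels away from the starting level.
\end{itemize}

\begin{lemma}\label{l:invariant}
For $0\le j\le L$, the matrices $Z_j$, $U_j$ and $D_j$ are valid, and they cover all $j$-flat, $j$-rising and $j$-falling traces, respectively.
\end{lemma}
\begin{proof}
All operations of the algorithm preserve validity. We prove the second assertion by induction. A $0$-flat trace is a $W$-chain, and a $0$-rising or $0$-falling trace is a $0$-flat trace followed by one step. This settles $j=0$.

For the inductive step, take a trace and add a multiple of $H$ to its heights so that it starts on level $0$. Mark its first term. Whenever a term has been marked, mark the first later term whose level differs from it by $2^j$, if there is one. Levels change by at most one per step, so the part between two successive marks is $j$-rising or $j$-falling. The part after the last mark stays fewer than $2^j$ levels away from that mark. The level of each mark is a multiple of $2^j$.

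Suppose the trace is $(j+1)$-flat. Then the marks alternate between level $0$ and the levels $\pm2^j$. The trace ends on level $0$, so the last mark is on level $0$ and the part after it is $j$-flat. The part between two successive marks on level $0$ is covered by $U_j\star D_j$ or by $D_j\star U_j$. Hence the marks on level $0$, followed by the last term, form an $X_j$-chain. It follows that $Z_{j+1}$ covers the trace.

Suppose the trace is $(j+1)$-rising. Every mark before its last term is on level $0$ or $\pm2^j$, and the last term is on level $2^{j+1}$. So the last term is marked, and the last three marks are on the levels $0$, $2^j$ and $2^{j+1}$. The trace thus consists of a $(j+1)$-flat trace and two $j$-rising traces, and $Z_{j+1}\star U_j\star U_j$ covers it. Its rise is within $M$ of $2^{j+1}H$, so $U_{j+1}$ covers it. Falling traces are treated in the same way.
\end{proof}

\begin{lemma}\label{l:central}
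Algorithm {\bf central-window} returns $\Delta_0$ and takes $O(T(n,M)\log n)$ time.
\end{lemma}
\begin{proof}
Let $\delta(u,v)\le d$ with $|d|\le M$. Take the trace of Lemma \ref{l:trace}, and add $M$ to all its heights if $d<0$. Both ends are now on level $0$, and every level has absolute value at most $3n+2<2^L$. The trace is $L$-flat, so $Z_L[u,v]\le d$. Lemma \ref{l:criterion} gives $Z_L=[Z_L]_0=\Delta_0$.

Each of the $O(\log n)$ rounds applies Lemma \ref{l:closure} once and Lemma \ref{l:shift} a constant number of times.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Put $d_{uv}=a_u+b_v$. We compute $[\delta(u,v)]_{d_{uv}}$ for every pair, which determines both lists in the theorem.

\subsection{Adding centers}

\begin{lemma}\label{l:add}
If the integers $x,y$ are both nonnegative or both nonpositive, then $\Delta_{x+y}=[\Delta_x\star\Delta_y]_{x+y}$.
\end{lemma}
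\begin{proof}
The product is valid. Let $\delta(u,v)\le d$ with $|d-x-y|\le M$, and take a trace from $(u,0)$ to $(v,d)$. Let $I$ be the set of integers within $M$ of both $x$ and $d-y$. It is an interval of at least $M+1$ integers, and it contains $x$ and $d-y$.

We claim that some height of the trace lies in $I$. If $x,y\ge0$, then $0\le\max I$ and $d\ge\min I$. Consider the first height that is at least $\min I$. Either it is the initial height $0$, or it is at most $\min I-1+M$. In both cases it lies in $I$. If $x,y\le0$, then $0\ge\min I$ and $d\le\max I$, and the first height that is at most $\max I$ lies in $I$ for the same reason.

Let $(k,h)$ be a term with $h\in I$. Then $\delta(u,k)\le h$ and $|h-x|\le M$, so $\Delta_x[u,k]\le h$. Similarly $\Delta_y[k,v]\le d-h$. Thus $(\Delta_x\star\Delta_y)[u,v]\le d$, and Lemma \ref{l:criterion} applies.
\end{proof}

Entry $[u,v]$ of this identity involves only row $u$ of $\Delta_x$ and column $v$ of $\Delta_y$. We may therefore apply it to $n$ rows and $n$ columns at once, {\em each with its own center}, provided all the centers have the same sign. By Lemma \ref{l:shift} this costs $O(T(n,M))$. We call it a {\em batched addition}.

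\subsection{Small and large thresholds}

Run the algorithm of Section \ref{s:windows} with $3M$ in place of $M$. By Lemma \ref{l:shift} this changes the time by a constant factor. Its output $Y$ has $Y[u,v]=\max\{\delta(u,v),-3M\}$ if $\delta(u,v)\le3M$, and $Y[u,v]=+\infty$ otherwise. Hence
\begin{equation}\label{e:small}
\Delta_x=[Y]_x\qquad\mbox{for }|x|\le2M .
\end{equation}
This settles the pairs with $|d_{uv}|\le2M$.

Let $s_j=2^jM$ and $J=\lceil\log_2(n+1)\rceil$. Starting from (\ref{e:small}), use Lemma \ref{l:add} to compute $\Delta_{s_j}$ and $\Delta_{-s_j}$ for $j=0,\ldots,J$. Since $s_J\ge(n+1)M$, a window with center $x\ge s_J$ lies above all finite distances. Its entry is $x-M$ if $\delta(u,v)<+\infty$, and $+\infty$ otherwise. A window with center $x\le-s_J$ lies below all finite distances. Its entry is $x-M$ if $\delta(u,v)=-\infty$, and $+\infty$ otherwise. So $\Delta_{s_J}$ and $\Delta_{-s_J}$ identify all infinite distances, and they settle the pairs with $|d_{uv}|\ge s_J$.

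\subsection{Intermediate thresholds}

Now consider the pairs with $2M<d_{uv}<s_J$. Let $x_j(u)$ and $y_j(v)$ be the residues of $a_u$ and $b_v$ modulo $s_j$, taken in $\{0,\ldots,s_j-1\}$. Let $R_j$ be the matrix whose row $u$ is row $u$ of $\Delta_{x_j(u)}$. Let $C_j$ be the matrix whose column $v$ is column $v$ of $\Delta_{y_j(v)}$.

The matrices $R_0$ and $C_0$ are given by (\ref{e:small}). Since $x_{j+1}(u)-x_j(u)\in\{0,s_j\}$, each row of $R_{j+1}$ is either the corresponding row of $R_j$, or is produced by the batched addition of $R_j$ and $\Delta_{s_j}$. In the same way, the batched addition of $\Delta_{s_j}$ and $C_j$ yields $C_{j+1}$.

For each $j\le J-2$, three successive batched additions of $\Delta_{s_j}$ to $R_j$ give the rows with centers $x_j(u)+cs_j$ for $c=1,2,3$. Three more, with $C_j$, give the values
\begin{equation}\label{e:table}
[\delta(u,v)]_{x_j(u)+cs_j+y_j(v)}\qquad(u,v\in V,\ c=1,2,3).
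\end{equation}
For a given pair, choose $j\in\{0,\ldots,J-2\}$ with $2s_j\le d_{uv}<4s_j$. The number $d_{uv}-x_j(u)-y_j(v)$ is a multiple of $s_j$ that lies strictly between $0$ and $4s_j$. Hence $[\delta(u,v)]_{d_{uv}}$ is one of the values (\ref{e:table}).

For the pairs with $-s_J<d_{uv}<-2M$, take the residues of $-a_u$ and $-b_v$ instead, and repeat the procedure with every center negated.

\subsection{Running time}

Computing $Y$ takes $O(T(n,M)\log n)$ time by Lemma \ref{l:central}. For each of the $O(\log n)$ values of $j$ we then perform $O(1)$ batched additions and $O(n^2)$ other operations. The total is $O(T(n,M)\log n)$, and no step is randomized. This proves Theorem \ref{t:main}. \qed

\section{Proof of Theorem \ref{t:ecc}}\label{s:ecc}

Let the queries be $(u_i,S_i,k_i)$ for $i=1,\ldots,n$, and let $e_i$ be their answers. The eccentricity of $u$ is the answer to $(u,V,n)$. The map $z\mapsto[z]_x$ is nondecreasing. So $[e_i]_x$ is the $k_i$-th smallest entry of row $u_i$ of $\Delta_x$ among the columns in $S_i$. Given that row, we can thus find $[e_i]_x$, and decide whether $e_i\le x$, in $O(n)$ time.

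Compute $\Delta_0$ and all $\Delta_{\pm s_j}$ as in Section \ref{s:main}. They identify the queries with $e_i=\pm\infty$, and they separate the remaining ones into those with $e_i>0$ and those with $e_i\le0$.

For the queries with $0<e_i<+\infty$ we perform rounds $j=J-1,\ldots,0$. Before round $j$ we hold, for each such query, a center $x_i\ge0$ and row $u_i$ of $\Delta_{x_i}$, with
\[
x_i<e_i\le x_i+s_{j+1}.
\]
Initially $x_i=0$. In round $j$, one batched addition with $\Delta_{s_j}$ gives row $u_i$ of $\Delta_{x_i+s_j}$ for all $i$. If $e_i>x_i+s_j$, we increase $x_i$ by $s_j$ and keep the new row. Otherwise we keep the old center and row. After the last round $x_i<e_i\le x_i+M$, so $e_i=[e_i]_{x_i}$ is known.

For the queries with $-\infty<e_i\le0$ we maintain $x_i-s_{j+1}<e_i\le x_i\le0$ instead. Round $j$ uses $\Delta_{-s_j}$, and decreases $x_i$ by $s_j$ exactly when $e_i\le x_i-s_j$. At the end $x_i-M<e_i\le x_i$, and again $e_i=[e_i]_{x_i}$.

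The two searches use $2J$ batched additions and $O(n^2\log n)$ other operations. This proves Theorem \ref{t:ecc}. \qed

\section{Proof of Theorem \ref{t:onesided}}\label{s:onesided}

We may write $M=n^t$, since constant factors do not affect the bounds. As $\w(1,\mu,1)\ge2$, we have $\mu\ge1/2$. Theorem \ref{t:rect} then gives $\mu-t\le1/(4\mu)$, which is the stated bound on $\mu$. Splitting a square product into rectangular ones gives $\w\le1-\mu+\w(1,\mu,1)=2+\mu-t$. Thus we can afford steps that cost $\Ot(n^{2.5}+Mn^\w)$.

The following lemma uses the standard divide and conquer method for on-line convolution.

\begin{lemma}\label{l:multi}
Consider a directed graph with weights in $\{0,\ldots,K\}$, where $1\le K\le n^{O(1)}$. After $\Ot(n^\w)$ preprocessing, all distances of value at most $K$ from any set $S$ of at most $n^\mu$ sources can be computed in $\Ot(Kn^{\w(1,\mu,1)})$ time.
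\end{lemma}
\begin{proof}
Let $A_c$ be the Boolean adjacency matrix of the edges of weight $c$. The preprocessing computes the reflexive transitive closure $Q$ of $A_0$. Let $F_i$ be the Boolean $S\times V$ matrix of the pairs joined by a walk of weight exactly $i$. Then $F_0$ consists of rows of $Q$. By considering the last edge of positive weight in a walk, we get
\[
F_i=\Big(\bigvee_{0\le k<i}F_kA_{i-k}\Big)Q\qquad(1\le i\le K).
\]
We process an interval of $\ell$ indices recursively, assuming that the contributions of all earlier $k$ to its disjunctions have been accumulated. If $\ell=1$, we multiply by $Q$. Otherwise we process the first half, add its contributions to the second half, and process the second half.

The middle step is one product of an $S\times V$ matrix and a $V\times V$ matrix whose entries are polynomials of degree at most $\ell$ with coefficients $0$ and $1$. With fast polynomial multiplication it takes $\Ot(\ell n^{\w(1,\mu,1)})$ time. Summing over the $O(\log n)$ levels of the recursion proves the lemma.
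\end{proof}

If $G$ is not strongly connected, its diameter is $+\infty$. Otherwise let $\Gamma\le nM$ be the diameter. There are no negative cycles, so $\delta(u,v)\ge-\delta(v,u)\ge-\Gamma$ for all $u,v$. In particular, every edge weight is at least $-\Gamma$.

Fix a vertex $r$, and compute all $\delta(r,v)$ and $\delta(v,r)$ in $\Ot(n^{2.5})$ time by Theorem \ref{t:goldberg}. Let $B$ be the largest of these numbers, so that $B\le\Gamma\le2B$. If $B\le M$, all weights lie in $\{-2M,\ldots,M\}$ and Theorem \ref{t:ecc} applies. So assume $B>M$.

Put $p(v)=\delta(r,v)$, and note that $|p(v)|\le B$. Following Johnson \cite{Jo77}, let $G'$ be obtained by adding $p(u)-p(v)$ to the weight of each edge $(u,v)$. The distances in $G'$ are $\delta(u,v)+p(u)-p(v)$, and all weights and distances in $G'$ lie in $\{0,\ldots,4B\}$. Apply Theorem \ref{t:approx} to $G'$ with $\epsilon=1/8$ and undo the reweighting. This gives estimates with
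\[
\delta(u,v)\le\tilde\delta(u,v)\le\delta(u,v)+B/2 .
\]
Call a pair {\em far} if $\tilde\delta(u,v)\ge B$. Every pair at distance $\Gamma$ is far. Every far pair has distance at least $B/2$, so a simple shortest path joining it has at least $B/(2M)$ edges.

Write $nM/B=n^s$, and draw a sample $S$ of $\lceil8n^s\ln n\rceil$ independent uniform vertices. It misses a fixed shortest path of a far pair with probability at most $n^{-4}$. So, with probability at least $1-n^{-2}$,
\begin{equation}\label{e:far}
\Gamma=\max_{(u,v)\ \mathrm{far}}\ \min_{x\in S}\ \big(\delta(u,x)+\delta(x,v)\big).
\end{equation}

If $s\le\mu$, run Dijkstra's algorithm from each $x\in S$ in $G'$ and in its reverse, and evaluate (\ref{e:far}) directly. This takes $\Ot(n^{2+s})\le\Ot(n^{2+\mu})$ time.

If $s>\mu$, split $S$ into $\Ot(n^{s-\mu})$ groups of at most $n^\mu$ vertices. For each group, Lemma \ref{l:multi} with $K=4B$, applied to $G'$ and its reverse, gives the distances from and to the group. Lemma \ref{l:agm} then gives the minima in (\ref{e:far}) over that group, for all pairs. Since $B=n^{1+t-s}$, the total time is
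\[
\Ot\big(n^{s-\mu}\cdot n^{1+t-s}\cdot n^{1+2\mu-t}\big)=\Ot(n^{2+\mu}).
\]
This proves Theorem \ref{t:onesided}. \qed

\section{Concluding remarks}\label{s:concl}

Threshold APSP and all eccentricities cost no more than logarithmically many bounded distance products, even with negative weights and without randomness. These algorithms also parallelize. A chain can be shortened until its terms are distinct, and then it has at most $nH$ terms. So in Lemma \ref{l:closure} one may instead make the diagonal of $X$ nonpositive and repeat $X\gets[X\star X]_0$ for $\lceil\log_2(nH)\rceil$ rounds. For $M\le n$, Theorems \ref{t:main} and \ref{t:ecc} then hold with polylogarithmic depth and $\Ot(Mn^\w)$ work.

For a single threshold and weights in $\{-M,\ldots,M\}$, our exponent equals the randomized exponent of \cite{CGS15}. We were not able to reduce the dependence on $M$ to $M^{1-\epsilon}n^\w$. Doing so for Threshold APSP would give the same bound for detecting a negative triangle, by using four layers and the threshold $-1$. Conversely, any faster algorithm for bounded distance products carries over to Theorems \ref{t:main} and \ref{t:ecc} unchanged. It remains open whether the diameter alone is polynomially easier than one such product.

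\begin{thebibliography}{99}

\bibitem{AV26} J. Alman and V. Vassilevska Williams, Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs, arXiv:2610.06783, 2026.

\bibitem{AGM97} N. Alon, Z. Galil and O. Margalit, On the exponent of the all pairs shortest path problem, {\em J. Comput. Syst. Sci.} 54 (1997), 255--262.

\bibitem{Br18} P. G. Bradford, Efficient exact paths for Dyck and semi-Dyck labeled path reachability, arXiv:1802.05239, 2018.

\bibitem{CGS15} M. Cygan, H. N. Gabow and P. Sankowski, Algorithmic applications of Baur-Strassen's theorem: shortest cycles, diameter and matchings, {\em J. ACM} 62(4), 2015; arXiv:1204.1616.

\bibitem{FM71} M. J. Fischer and A. R. Meyer, Boolean matrix multiplication and transitive closure, {\em Proc. 12th Symposium on Switching and Automata Theory} (1971), 129--131.

\bibitem{Go95} A. V. Goldberg, Scaling algorithms for the shortest paths problem, {\em SIAM J. Comput.} 24 (1995), 494--504.

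\bibitem{Jo77} D. B. Johnson, Efficient algorithms for shortest paths in sparse networks, {\em J. ACM} 24 (1977), 1--13.

\bibitem{LR93} G. Latouche and V. Ramaswami, A logarithmic reduction algorithm for quasi-birth-death processes, {\em J. Appl. Probab.} 30 (1993), 650--674.

\bibitem{MP21} A. A. Mathiasen and A. Pavlogiannis, The fine-grained and parallel complexity of Andersen's pointer analysis, {\em Proc. ACM Program. Lang.} 5 (POPL), 2021.

\bibitem{Mu71} I. Munro, Efficient determination of the transitive closure of a directed graph, {\em Inform. Process. Lett.} 1 (1971), 56--58.

\bibitem{OA26} OpenAI, An upper bound of 9/4 for the matrix multiplication exponent, preprint, github.com/openai/math, 2026.

\bibitem{SY26} B. Saha and C. Ye, Simple, faster $(\min,+)$ matrix multiplication and APSP, arXiv:2610.20297, 2026.

\bibitem{SZ99} A. Shoshan and U. Zwick, All pairs shortest paths in undirected graphs with integer weights, {\em Proc. 40th FOCS} (1999), 605--614.

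\bibitem{Uz26} P. Uzna\'nski, Rectangular matrix multiplication from polynomial products, arXiv:2610.10494, 2026.

\bibitem{Yu10} R. Yuster, Computing the diameter polynomially faster than APSP, arXiv:1011.6181, 2010.

\bibitem{YZ05} R. Yuster and U. Zwick, Answering distance queries in directed graphs using fast matrix multiplication, {\em Proc. 46th FOCS} (2005), 389--396.

\bibitem{Zw02} U. Zwick, All pairs shortest paths using bridging sets and rectangular matrix multiplication, {\em J. ACM} 49 (2002), 289--317.

\end{thebibliography}

\end{document}
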